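# A short proof of the diameter bounds for path-pairable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão, Mészáros, Popielarz and Snyder bounded the maximum diameter of path-pairable graphs that have a given number of edges or are $c$-degenerate. We give short, self-contained proofs of both of their theorems. Their routing algorithm is replaced by a fixed system of paths and one greedy step. The proofs also give the best possible leading constants.

## 1. Introduction

All graphs are finite and simple. A graph is *path-pairable* if, for every collection of disjoint pairs of its vertices, there are edge-disjoint paths joining the two vertices of each pair. Stars are the simplest examples. The notion goes back to Csaba, Faudree, Gyárfás, Lehel and Schelp [1].

Let $d(n,\mathcal G)$ be the largest diameter of a path-pairable graph on $n$ vertices in a class $\mathcal G$. Let $\mathcal G_m$ be the class of graphs with at most $m$ edges. Let $\mathcal G_{c\text{-deg}}$ be the class of *$c$-degenerate* graphs, whose vertices can be ordered so that each has at most $c$ later neighbours.

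### Previous results

Mészáros [3] showed that the largest diameter of a path-pairable graph on $n$ vertices has order $\sqrt n$. Girão, Mészáros, Popielarz and Snyder [2] proved the following two theorems.

**Theorem A** ([2, Theorem 1]). *If $2n\le m\le \frac14 n^{3/2}$, then*
$$\sqrt[3]{m/2-n}\;\le\; d(n,\mathcal G_m)\;\le\; 16\sqrt[3]{m}.$$

**Theorem B** ([2, Theorem 2]). *For each integer $c\ge5$, as $n\to\infty$,*
$$(2+o(1))\frac{\log n}{\log\frac{c}{c-2}}\;\le\; d(n,\mathcal G_{c\text{-deg}})\;\le\;(12+o(1))\frac{\log n}{\log\frac{c}{c-2}}.$$

Their proof gives the last upper bound in the sharper form $4\log_{1+1/c}n+3$. To my knowledge, these are the best previous bounds, and the proofs in [2] are the only ones known.

The difficulty lies in the lower bounds. In [2] they rest on a lemma that characterises path-pairability for a class of blown-up paths. The lemma is proved by an algorithm that sweeps through the graph, tracking finished and unfinished paths for the given pairing. At each layer it minimises a sum of squared loads, analyses the minimiser by several exchange arguments, and reroutes the excess load inside the layer.

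### What is new

We avoid that lemma altogether. Each vertex gets a private path to a central core, and these paths are fixed *before the pairing is known*. They are obtained by dealing tokens cyclically, like cards. Given a pairing, each pair is then connected greedily, using at most two further edges. There is no optimisation, exchange argument or rerouting.

This one construction, together with a short count of edges, gives stronger forms of both theorems.

**Theorem 1.**

1. *Every path-pairable graph of diameter $d$ has at least $d^3/48$ edges.*
2. *For every even $d\ge4$ and every $n\ge d^2/4+3$, there is a path-pairable graph with $n$ vertices, diameter $d$, and at most $2n+d^3/48$ edges.*

**Theorem 2.** *Let $c\ge4$ be an integer, let $\rho=1+1/c$, and let $n\ge4c(c+1)$. Then*
$$2\log_\rho\frac{n}{4c^2}\;\le\; d(n,\mathcal G_{c\text{-deg}})\;\le\;2\log_\rho(cn)+2 .$$

Taking $n=d^2/4+3$ shows that the constant $1/48$ in Theorem 1 is best possible. Theorem 2 determines $d(n,\mathcal G_{c\text{-deg}})$ up to an additive constant depending on $c$. Theorems A and B are deduced in Section 5. No outside result is used.

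**Credit.** Moving terminals through layers with controlled loads appears in [2, 3, 4]. Joining them greedily through a common neighbour appears in [3]. Attaching the spare vertices to two hubs appears in [2]. Our upper bounds streamline the distance-layer arguments of [2, 3]. The new ingredient is the combination of paths independent of the pairing with a core having three hubs.

## 2. The construction

Let $k\ge1$, and let $\ell_1,\dots,\ell_k$ be positive integers. Put $t_i=\ell_1+\dots+\ell_i$, with $t_0=0$. Suppose that
$$t_i\le \ell_i\ell_{i+1}\quad(1\le i<k)\qquad\text{and}\qquad n\ge4t_k+3. \tag{1}$$
We build an $n$-vertex graph $G$ from two tails and a core.

### A tail

Take disjoint *layers* $L_1,\dots,L_k$ with $|L_i|=\ell_i$, and a set $P$ of $t_k$ further vertices, called *ports*. Put one token on each vertex of each layer.

For $i=1,\dots,k-1$ in turn, stack the $t_i$ tokens now on $L_i$ so that tokens from the same vertex are consecutive, and deal them cyclically to the vertices of $L_{i+1}$. Thus
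$$\text{each vertex of }L_{i+1}\text{ receives at most }\lceil t_i/\ell_{i+1}\rceil\text{ tokens.} \tag{2}$$
Finally, move the $t_k$ tokens from $L_k$ to distinct ports. Whenever a token moves from $x$ to $y$, draw the edge $xy$.

No edge is drawn twice. This is clear for the edges at ports. For $i<k$, the number of tokens leaving a vertex of $L_i$, including its own, is at most
$$\lceil t_{i-1}/\ell_i\rceil+1=\lceil t_i/\ell_i\rceil\le\ell_{i+1},$$
by (2) and (1). These tokens are consecutive in the stack, so they go to distinct vertices.

Hence the tokens trace edge-disjoint paths, one from each vertex of each layer, and exactly one of these paths ends at each port.

### The graph $G$

Take two disjoint copies of the tail, marking the sets of the second copy with primes. Add a set $M$ of $n-4t_k\ge3$ new vertices, and choose distinct *hubs* $a,b,z\in M$. The *core* is $P\cup M\cup P'$. Let $W$ be the core without $a$ and $b$. Add the following edges:

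- the edge $ab$;
- the edges $wa$ and $wb$, for every $w\in W$;
- the edge $wz$, for every port $w$.

Call $wa$, $wb$ and, if $w$ is a port, $wz$ the *spokes of $w$*. In particular, the spokes of $z$ are just $za$ and $zb$. Every spoke belongs to exactly one vertex of $W$.

**Lemma 3.** *$G$ is path-pairable.*

*Proof.* For a vertex $v$ outside the core, let $v^*$ be the port reached by its token. For $v$ in the core, let $v^*=v$. Each port equals $v^*$ for exactly two vertices $v$, and each vertex of $M$ equals $v^*$ for exactly one.

Let disjoint pairs be given. The token paths are edge-disjoint and use no edge inside the core. It therefore suffices to join $u^*$ to $v^*$, for all pairs $\{u,v\}$, by edge-disjoint paths in the core. Adding the token paths then gives edge-disjoint walks, which contain the required paths.

We treat the pairs one at a time. Every spoke used will be *taken* by a member of the current pair. A vertex $v$ will take at most one spoke, and it will be a spoke of $v^*$.

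First treat the at most two pairs containing $a$ or $b$, using the single edge $u^*v^*$ for each. These edges exist and are distinct, and each is either $ab$ or a spoke of $u^*$ or $v^*$.

Now let $\{u,v\}$ be any remaining pair, so $u^*,v^*\in W$. If $u^*=v^*$, there is nothing to do. Otherwise, note that $u$ has not yet taken a spoke. So at most one spoke of $u^*$ has been used if $u^*$ is a port, and none if it is not. The same holds for $v^*$.

- If both are ports, at most two of the three paths $u^*av^*$, $u^*bv^*$, $u^*zv^*$ contain a used edge.
- Otherwise, at most one of the two paths $u^*av^*$, $u^*bv^*$ contains a used edge.

In either case one path is free, and $u$ and $v$ take its two spokes. ∎

**Lemma 4.**

1. *$G$ has diameter $2k+2$.*
2. *$G$ has $2n-3+2\sum_{i<k}t_i$ edges.*
3. *If $c\ge4$ is an integer and $t_i\le c\,\ell_{i+1}$ for $1\le i<k$, then $G$ is $c$-degenerate.*

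*Proof.* Every edge lies inside $M$ or joins consecutive sets in the list
$$L_1,\dots,L_k,\ P,\ M,\ P',\ L'_k,\dots,L'_1 .$$
So the diameter is at least $2k+2$. Equality holds because every vertex is within distance $k+1$ of $a$.

Each tail has $t_1+\dots+t_k$ edges, and the core has $1+2(n-2t_k-2)+2t_k$. This gives part 2.

For part 3, list the ports first; they have degree 4. Next list $M\setminus\{a,b\}$, then $a$ and $b$; each of these has at most two later neighbours. Finally list the layers of each tail in decreasing order of index. By (2), each of their vertices has at most $c$ later neighbours. ∎

## 3. Two choices of layer sizes

**Proof of Theorem 1, part 2.** Write $d=2k+2$ and take $\ell_i=\lceil i/2\rceil$, that is, $1,1,2,2,3,3,\dots$. Since $\ell_{i+2}=\ell_i+1$, induction gives
$$t_i=\ell_i\ell_{i+1}\le (i+1)^2/4 .$$
In particular, $4t_k+3\le d^2/4+3\le n$, so (1) holds. By Lemmas 3 and 4, $G$ is path-pairable, has diameter $d$, and has at most
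$$2n+\frac12\sum_{j=2}^{k}j^2\;\le\;2n+\frac{(k+1)^3}{6}\;=\;2n+\frac{d^3}{48}$$
edges. ∎

**Proof of the lower bound in Theorem 2.** Take $k=\lfloor\log_\rho (n/(4c^2))\rfloor\ge1$, and define
$$\ell_{i+1}=c+\lfloor t_i/c\rfloor\qquad(i\ge0).$$
Then $t_i\le c\,\ell_{i+1}\le\ell_i\ell_{i+1}$ for $i\ge1$. Also $t_{i+1}+c^2\le\rho\,(t_i+c^2)$ for $i\ge0$, so
$$4t_k+3\le4(t_k+c^2)\le4c^2\rho^k\le n .$$
Thus (1) holds. By Lemmas 3 and 4, $G$ is path-pairable and $c$-degenerate, with diameter $2k+2>2\log_\rho(n/(4c^2))$. ∎

## 4. The upper bounds

Now consider any path-pairable graph with $n$ vertices and diameter $d\ge1$. Choose a vertex $x$ at distance $d$ from some other vertex. For $1\le i\le d+1$, let $L_i$ be the nonempty set of vertices at distance $i-1$ from $x$. As before, write $\ell_i=|L_i|$ and $t_i=\ell_1+\dots+\ell_i$.

Let $e_i$ be the number of edges between $L_i$ and $L_{i+1}$. These are the only edges leaving the first $i$ layers, and we can place $\min(t_i,n-t_i)$ disjoint pairs across this cut. Hence
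$$\min(t_i,\,n-t_i)\le e_i\le\ell_i\ell_{i+1}\qquad(1\le i\le d). \tag{3}$$
These inequalities remain valid if the order of the layers is reversed.

**Proof of Theorem 1, part 1.** We claim that $t_i\ge i^2/4$ whenever $t_i\le n/2$. This is clear for $i=0,1$. If $i\ge1$ and $t_{i+1}\le n/2$, then the AM–GM inequality, (3) and induction give
$$t_{i+1}=t_{i-1}+\ell_i+\ell_{i+1}\ge t_{i-1}+2\sqrt{t_i}\ge\frac{(i-1)^2}{4}+i=\frac{(i+1)^2}{4}.$$
The same argument in reverse order gives $n-t_i\ge(d+1-i)^2/4$ whenever $n-t_i\le n/2$. By (3), the number of edges is therefore at least
$$\sum_{i=1}^d e_i\;\ge\;\frac14\sum_{i=1}^d\min(i,d+1-i)^2\;\ge\;\frac14\int_0^d\min(s,d-s)^2\,\mathrm ds\;=\;\frac{d^3}{48}.\qquad∎$$

**Proof of the upper bound in Theorem 2.** Suppose that the graph is $c$-degenerate, so that every set $X$ of vertices spans at most $c|X|$ edges. Let $r=\lceil d/2\rceil$. The first $r$ layers are disjoint from the last $r$. Reversing the order if necessary, we may assume that $t_r\le n/2$.

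Put $s_i=t_1+\dots+t_i$. For $1\le i\le r$, (3) gives
$$s_i\le e_1+\dots+e_i\le c\,t_{i+1},$$
and hence $s_{i+1}=s_i+t_{i+1}\ge\rho s_i$. Therefore $\rho^{r-1}\le s_r\le cn$, and $d\le2r\le2\log_\rho(cn)+2$. ∎

## 5. Deduction of Theorems A and B

**Theorem A.** Part 1 of Theorem 1 gives $d(n,\mathcal G_m)\le\sqrt[3]{48m}<16\sqrt[3]m$.

For the lower bound, put $y=\sqrt[3]{m/2-n}$. The hypotheses give $n\ge64$ and $0\le y\le\sqrt n/2$. If $y\le2$, the star on $n$ vertices suffices. Otherwise, let $d$ be the least even integer with $d\ge y$. Then $4\le d\le2y$, so
$$\frac{d^2}{4}+3\le\frac n4+3\le n\qquad\text{and}\qquad 2n+\frac{d^3}{48}\le2n+2y^3=m .$$
Part 2 of Theorem 1 now gives $d(n,\mathcal G_m)\ge d\ge y$. ∎

**Theorem B.** Theorem 2 gives $d(n,\mathcal G_{c\text{-deg}})=(2+o(1))\log n/\log\rho$. Both bounds follow, since
$$\rho\;\le\;\frac{c}{c-2}\;\le\;1+\frac6c\;\le\;\rho^6 .\qquad∎$$
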